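\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\tilde{2}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{thmmain}}
\newtheorem*{liftthm}{Theorem~\ref{thmlift}}
\newtheorem*{kothm}{Theorem~\ref{thmko}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\title{Realizing $\CA(1)$-Modules by Finite Spectra}
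\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We determine which finite $\CA(1)$-modules are, up to free summands, the mod-2 cohomology of a finite spectrum. This happens exactly when $Sq^1$ and $Sq^1+Sq^2Sq^1Sq^2$ have the same rank on the module, or equivalently when none of Adamyk's finite seagulls is a direct summand.

We give two applications to bounded below modules of finite type. Up to free summands, such a module lifts to the Steenrod algebra if and only if Adamyk's obstructions vanish. With no condition, and with no free summand added, it is the cohomology of a $ko$-module.

\section{Introduction}

Let $\CA$ be the mod-2 Steenrod algebra and $\CA(1)$ the subalgebra generated by $Sq^1$ and $Sq^2$. The Adams spectral sequence for the connective real $K$-theory of a spectrum $X$ starts from the $\CA(1)$-module $H^*X$, and above the zero line its $E_2$-page does not see free summands. It is therefore natural to ask which $\CA(1)$-modules, up to free summands, actually occur.

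Two things could go wrong. The action of $\CA(1)$ might not extend to $\CA$. If it does extend, there might be no spectrum with that cohomology. For $\CA$-modules the second problem includes the Hopf invariant one problem \cite{AdamsHI}, and the general methods, such as that of Toda \cite{Toda}, require infinitely many obstructions to vanish.

Many individual modules have been realized. Davis and Mahowald constructed a finite spectrum $A_1$ whose cohomology is free of rank one \cite{DM}. Baker studied realizations of the Joker \cite{BakerJ} and realized a range of examples by $ko$-modules \cite{Baker}. Powell classified the finite modules that remain stably indecomposable over the exterior algebra $E(1)$ on $Q_0=Sq^1$ and $Q_1=Sq^1Sq^2+Sq^2Sq^1$, and located truncated projective spaces and dual Brown--Gitler spectra among them \cite{Powell}.

The closest earlier work is that of Adamyk \cite{Adamyk}. She showed that a bounded below module of finite type with no $Q_1$-Margolis homology is stably a sum of suspensions of the \emph{seagulls} $\Upsilon_n$, $1\le n\le\infty$. She deduced that $M$ cannot lift to $\CA$ when a finite seagull appears in its $Q_0$-localization $L_0M=\Upsilon_\infty\otimes M$, and she obtained the converse when $M$ has no $Q_1$-homology. In this paper we prove the converse in general. We also show that for finite modules there is no further obstruction to realization by a finite spectrum.

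\subsection{Summary of Results}
Our main result is the realization theorem.

\begin{mainthm}
For a finite $\CA(1)$-module $M$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $M\oplus F\cong H^*X$ for some finite free module $F$ and some finite spectrum $X$.
\item $M\oplus F$ lifts to an $\CA$-module for some free module $F$.
\item The operators $Sq^1$ and $Sq^1+Sq^2Sq^1Sq^2$ on $M$ have the same rank.
\item No direct summand of $M$ is a suspension of a finite seagull.
\end{enumerate}
\end{mainthm}

Thus the finite seagulls are the only indecomposable finite modules that are not stably realizable. For example, every finite $\CA(1)$-module on which $Sq^1$ is exact is stably realizable. So is the restriction of every finite $\CA$-module, whether or not that $\CA$-module is itself realizable.

The first application settles the stable lifting problem in the generality of \cite{Adamyk}.

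\begin{liftthm}
Let $M$ be a bounded below $\CA(1)$-module of finite type. Then $M\oplus F$ lifts to an $\CA$-module for some free module $F$ if and only if $L_0M$ is stably equivalent to a sum of suspensions of $\Upsilon_\infty$.
\end{liftthm}

The second shows that over $ko$ even the seagulls cause no trouble.

\begin{kothm}
Every bounded below $\CA(1)$-module of finite type is isomorphic to $H^*_{ko}Y$ for a bounded below $ko$-module $Y$. If the module is finite, $Y$ can be chosen finite.
\end{kothm}

The first two theorems are stable statements. We do not decide when $F$ can be taken to be zero, and in the second theorem $F$ need not be bounded below or of finite type. Realization by spectra, as opposed to $ko$-modules, is proved only for finite modules.

The proof uses no classification of $\CA(1)$-modules. After inverting the periodicity class $b=v_1^4$, we present every finite module as the cone of one matrix of maps between three kinds of objects: the unit and the cones on $h_1$ and $h_1^2$. This step is modeled on Bousfield's resolutions by $KO$, $KU$ and $KT$ in united $K$-theory \cite{Bousfield}. Each of these objects has many realizations, distinguished by the dimensions of their rational cells, which we call weights. We build them from variants of Adams' $\mu$-family \cite{AdamsJ}. The two main points are that weights can be chosen so that the matrix preserves them, and that the entries of such a matrix can be realized. For the latter we combine Adams' vanishing line \cite{AdamsP} with an algebraic form of Mahowald's $bo$-resolution \cite{Mahowald}. Pstr\k{a}gowski's synthetic spectra \cite{Pst} keep track of Adams filtration.

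\subsection{Organization}
Section~\ref{secstable} fixes notation, and Section~\ref{secseagull} states the realization theorem and proves its easy implications. The presentation of a module is constructed in Section~\ref{secres}. Section~\ref{secsyn} introduces the category in which we realize it, Sections~\ref{secinj} and~\ref{secmodels} realize its objects and maps, and Section~\ref{secproof} completes the proof. The applications are in Section~\ref{secapp}.

\section{The Realization Theorem}\label{secmain}

The first three parts of this section are algebraic. Spectra enter in Section~\ref{secsyn}.

\subsection{The Stable Category and Its Localizations}\label{secstable}
Modules are graded left modules. Unless we speak of cohomological degree, we use the lower grading $M_n=M^{-n}$. We regard the homology of a finite spectrum as the left module $H_*X=H^{-*}(DX)$, so realizing a module as homology or as cohomology is the same problem.

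Let $\CS$ be the stable category of finite $\CA(1)$-modules. It is tensor triangulated, with unit $\one=\FF_2$, duality $D$ and shift $[1]=\Omega^{-1}$. Margolis homology is a homological functor on $\CS$ with a K\"unneth isomorphism, and an object is zero if and only if it is both $Q_0$-acyclic and $Q_1$-acyclic \cite{AM,Margolis}.

\begin{notation}
The \emph{twist} $\Sigma^{n,s}M$ is $M[-s]$ with its degrees raised by $n+s$. Thus $[1]=\Sigma^{1,-1}$, and $\Sigma^{n,s}$ raises the degree of $Q_0$-homology by $n$ and that of $Q_1$-homology by $n-2s$. We write $\pi_{n,s}M$ for the group of stable maps $\Sigma^{n,s}\one\to M$, also when $M$ is infinite, and we call $n$ the \emph{stem}. For $s>0$ this group is $\Ext_{\CA(1)}^{s,n+s}(\FF_2,M)$. The cone of multiplication by $x\in\pi_{**}\one$ is written $M/x$.
\end{notation}

The cohomology of $\CA(1)$ is
\[ \FF_2[h_0,h_1,a,b]/(h_0h_1,\ h_1^3,\ h_1a,\ a^2+h_0^2b), \]
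with generators in bidegrees $(n,s)=(0,1)$, $(1,1)$, $(4,3)$ and $(8,4)$. The class $h_0$ is an isomorphism on $Q_0$-homology, and $b$ is an isomorphism on $Q_1$-homology. Hence $h_0$ acts invertibly on $Q_1$-acyclic objects and $b$ acts invertibly on $Q_0$-acyclic objects.

Inverting elements of $\pi_{**}\one$ in all bigraded morphism groups gives tensor triangulated categories \cite[Section 3]{Balmer}. We use
\[ \CS_0=\CS[h_0^{-1}],\qquad \CS_1=\CS[b^{-1}],\qquad \CS_{01}=\CS[h_0^{-1},b^{-1}], \]
and put $\pi^0M=h_0^{-1}\pi_{**}M$ and $\pi^1M=b^{-1}\pi_{**}M$. Each of these categories is generated by the twists of $\one$, so its localized homotopy groups are finitely generated modules and detect isomorphisms. The functor $H(-;Q_i)$ is defined on $\CS_i$. The next lemma is a form of the usual local-to-global principle; compare \cite{Bruner}.

\begin{lemma}\label{lemglue}
If isomorphisms $M\to M'$ in $\CS_0$ and in $\CS_1$ agree in $\CS_{01}$, then $M\cong M'$ in $\CS$.
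\end{lemma}
\begin{proof}
Let $N=DM\otimes M'$ and $\pi=\pi_{**}N$, and let $x\in\pi^0N$ and $y\in\pi^1N$ be the given maps. Since $N/h_0^k$ is $Q_0$-acyclic, $b$ is bijective on $\pi_{**}(N/h_0^k)$. It is therefore injective on the submodule $\pi/h_0^k$ and surjective on the quotient $\ker(h_0^k\colon\pi\to\pi)$.

The class of $x$ in $\operatorname{coker}(\pi\to\pi^0N)=\varinjlim\pi/h_0^k$ is killed by a power of $b$, so it is zero. Thus $x$ comes from some $z\in\pi$. Then $y-z$ is killed by a power of $h_0$, so by surjectivity it comes from some $z'\in\pi$ that is killed by a power of $h_0$. The map $z+z'$ localizes to $x$ and to $y$. It is an isomorphism on both Margolis homologies.
\end{proof}

We first describe $\CS_0$. For $\kappa=ah_0^{-3}$ we have $\pi^0\one=\FF_2[h_0^{\pm1},\kappa]$, a graded principal ideal domain. A diagonal presentation of $\pi^0M$ shows that every object of $\CS_0$ is a sum of twists of $\one$ and of objects $\one/a^n$. Put
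\[ G(M)=\bigoplus_n\pi^0_{n,0}M,\qquad V(M)=G(M)/(\kappa-1). \]
Here $G(M)$ is a graded $\FF_2[\kappa]$-module and $V(M)$ is a $\ZZ/4$-graded vector space. The functor $V$ is defined on $\CS_{01}$, where it is faithful because $\FF_2[h_0^{\pm1},\kappa^{\pm1}]$ is a graded field. If $G(M)$ is free, then $G_n(M)$ embeds in $V_{n\bmod 4}(M)$, and we write $W_nM$ for its image. The subspaces $W_nM\subseteq W_{n+4}M$ form the \emph{weight filtration}.

To describe $\CS_1$, let $C=\one/h_1$ and $T=\one/h_1^2$. The module $C$ is the commutative algebra $\FF_2[t]/t^2$ with $Sq^2t=1$, and it is coinduced from $E(1)$. So $\pi_{**}(C\otimes M)$ is the Tate cohomology of $E(1)$ with coefficients in $M$. We put
\[ U(M)=\pi^1(C\otimes M),\qquad \Lambda=U(\one)=\FF_2[v_0,v_1^{\pm1}], \]
with $v_0$ and $v_1$ in bidegrees $(0,1)$ and $(2,1)$. The classes $h_0,h_1,a,b$ act on $U(M)$ as $v_0,0,v_0v_1^2,v_1^4$. There is an exact couple
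\begin{equation}\label{eqcouple}
\pi^1M\xrightarrow{h_1}\pi^1M\to U(M)\to\pi^1M.
\end{equation}
Its differential $d$ is induced by $\partial/\partial t\colon C\to\Sigma^{2,0}C$. It is a derivation, with $dv_0=0$ and $dv_1=v_0$; the last equation expresses the relation $h_0h_1=0$.

The module $C/h_0$ is coinduced from the exterior algebra on $Q_1$. So for any module $M$,
\begin{equation}\label{eqmargolis}
\pi_{**}(C\otimes M/h_0)\cong H(M;Q_1)\otimes\FF_2[v_1^{\pm1}],
\end{equation}
where a class of degree $e$ contributes to the bidegrees with $n-2s=e$. Since $h_1$ is nilpotent, \eqref{eqcouple} shows that $U$ detects isomorphisms in $\CS_1$. By \eqref{eqmargolis} and Nakayama's lemma, a finite $Q_1$-acyclic module is zero in $\CS_1$.

\subsection{The Seagull Obstruction}\label{secseagull}
Let $\theta=Sq^2Sq^1Sq^2$, so that $\theta^2=0$ and $Sq^1\theta=\theta Sq^1$.

\begin{defn}[\cite{Adamyk}]
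For $1\le n\le\infty$, the \emph{seagull} $\Upsilon_n$ has generators $y_j$ of cohomological degree $4j$, for $0\le j<n$, and relations $Sq^1y_0=0$ and $Sq^1y_j=\theta y_{j-1}$.
\end{defn}

The elements $y_j$, $Sq^2y_j$, $Sq^1Sq^2y_j$, $\theta y_j$ form a basis. The module is $Q_1$-acyclic. Its $Q_0$-homology has a basis consisting of $y_0$ and, when $n$ is finite, $\theta y_{n-1}$.

\begin{thm}\label{thmmain}
For a finite $\CA(1)$-module $M$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $M\oplus F\cong H^*X$ for some finite free module $F$ and some finite spectrum $X$.
\item $M\oplus F$ lifts to an $\CA$-module for some free module $F$.
\item The operators $Sq^1$ and $Sq^1+\theta$ on $M$ have the same rank.
\item No direct summand of $M$ is a suspension of a finite seagull.
\end{enumerate}
\end{thm}

Clearly (i) implies (ii). That (ii) rules out finite seagulls is Adamyk's observation. We give a direct proof, passing through (iii).

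\begin{defn}
An $\CA(1)$-module is \emph{unobstructed} if every homogeneous $y_0$ with $Sq^1y_0=0$ begins an infinite sequence of homogeneous elements with $Sq^1y_j=\theta y_{j-1}$. For finite $M$, let $\rho(M)=\rank(Sq^1+\theta)-\rank(Sq^1)$.
\end{defn}

A direct sum is unobstructed if and only if its summands are. A boundary $y_0=Sq^1x$ always begins the sequence $y_0,\theta x,0,\dots$, so free modules and $\Upsilon_\infty$ are unobstructed.

\begin{lemma}\label{lemnec}
Every $\CA$-module is unobstructed. For finite $M$ we have $\rho(M)\ge0$, with equality if and only if $M$ is unobstructed.
\end{lemma}
\begin{proof}
The $Q_0$-homology of $\CA/\CA Sq^1$ is concentrated in degree zero. Starting from $g_0=1$, we can therefore choose $g_j\in\CA/\CA Sq^1$ with $Sq^1g_j=\theta g_{j-1}$, because the right side is a cycle of nonzero degree. In an $\CA$-module, take $y_j=g_jy_0$.

Now let $M$ be finite. The term of lowest cohomological degree of an element of $\ker(Sq^1+\theta)$ lies in $\ker Sq^1$. The terms that arise in this way are exactly the $y_0$ that begin a sequence as above, and they span a space of dimension $\dim\ker(Sq^1+\theta)$.
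\end{proof}

So (ii) implies (iii). On $\Upsilon_n$ the two ranks are $2n-1$ and $2n$. Since $\rho$ is additive and nonnegative, (iii) implies (iv). It remains to prove that (iv) implies (i), and we will use (iv) in the following form.

\begin{lemma}\label{lemfree}
If $M$ satisfies (iv), then $G(M)$ is free.
\end{lemma}
\begin{proof}
The class $a$ induces zero on $Q_0$-homology. Hence the $Q_0$-homology of $\one/a^n$ consists of two classes whose degrees differ by $4n+1$. The same is true of $\Upsilon_n$, which vanishes in $\CS_1$ and so has no summand in $\CS_0$ that is a twist of $\one$. It follows that $\Upsilon_n$ is a twist of $\one/a^n$ in $\CS_0$.

Suppose $G(M)$ is not free. Then a suspension $\Upsilon$ of a finite seagull is a retract of $M$ in $\CS_0$. Since $h_0$ acts invertibly on $\Upsilon$, maps to and from $\Upsilon$ are the same in $\CS$ as in $\CS_0$. So $\Upsilon$ is a summand of the sum of $M$ and a finite free module. It has no free summand, so it is a summand of $M$ by the Krull--Schmidt theorem.
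\end{proof}

\subsection{Weighted Resolutions}\label{secres}
In this section we work in $\CS_1$.

\begin{defn}
The \emph{basic objects} are $\Sigma^{n,s}\one$, $\Sigma^{n,s}C$ and $\Sigma^{n,s}T$. Their \emph{cells} lie in the stems $\{n\}$, $\{n,n+2\}$ and $\{n,n+3\}$ respectively.
\end{defn}

The dual of a basic object is basic. Since $h_1$ restricts to zero on $E(1)$, the $\Lambda$-module $U(P)$ of a basic object $P$ is free with one generator for each cell. The $Q_1$-homologies of $\one$, $C$ and $T$ lie in degrees $\{0\}$, $\{0,2\}$ and $\{0,1\}$.

We need some facts about the triangle $\Sigma^{2,2}\one\to\one\xrightarrow{i}T\xrightarrow{p}\Sigma^{3,1}\one$. Its long exact sequence shows that $\pi^1T$ vanishes in stems congruent to $2$ modulo $4$, and that there is a unique $j\in\pi^1_{4,2}T$ with $pj=h_1$. There is also a triangle $\Sigma^{1,1}C\to T\to C$, and $\pi^1C=\Lambda$ lies in even stems. So $\pi^1T$ has no $h_0$-torsion in even stems. Two consequences follow. First, $h_0j$ is a nonzero element of the kernel of $p$, so $h_0j=ai$. Second, $h_1$ kills all odd stems, because $h_0h_1=0$. The even stems are generated over $\FF_2[h_0,b^{\pm1}]$ by $i$ and $j$, and therefore
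\begin{equation}\label{eqT}
h_1\pi^1T=\FF_2[b^{\pm1}]\{h_1i,h_1j\},\qquad h_1^2\pi^1T=0.
\end{equation}

\begin{lemma}\label{lembeta}
For an object $K$, let $B(K)=\{z\in h_1\pi^1K\mid h_1z=0\}/h_1^2\pi^1K$. Every class in $B(K)$ has the form $[h_1\phi i]$ for a map $\phi$ from a twist of $T$ to $K$. The rule $\beta[h_1\phi i]=[h_1\phi j]$ defines a natural operator with $\beta^2=b$.
\end{lemma}
\begin{proof}
An element of $\pi^1K$ extends over $T$ when it is killed by $h_1^2$, which gives the first claim.

To see that $\beta$ is well defined, suppose $h_1\phi i=h_1^2y$. Then $\phi i=h_1y+x$ with $h_1x=0$. The element $h_1$ extends to a map $\gamma\colon\Sigma^{1,1}T\to\one$, and $x$ extends to a map $\phi'$ on $T$ that factors through $C$. Hence $\phi=y\gamma+\phi'+y'p$ for some $y'\in\pi^1K$. Now $\gamma j=0$ because $\pi^1\one$ vanishes in stem $5$, and $h_1\phi'j=0$ because $h_1\pi^1C=0$. So $h_1\phi j=h_1^2y'$, which is zero in $B(K)$.

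Finally, extend $j$ to $\psi\colon\Sigma^{4,2}T\to T$. Then $\beta^2[h_1\phi i]=[h_1\phi\psi j]$. We have
\[ h_0^2\psi j=h_0\psi(ai)=h_0aj=a^2i=h_0^2bi, \]
so $\psi j=bi$.
\end{proof}

The next result is an analogue of Bousfield's criterion for a $CRT$-module to be free \cite{Bousfield}.

\begin{prop}\label{propbasic}
If $U(K)$ has no $v_0$-torsion, then $K$ is a finite sum of basic objects in $\CS_1$.
\end{prop}
\begin{proof}
The groups $h_1^2\pi^1K$ and $B(K)$ are finitely generated over the graded fields $\FF_2[b^{\pm1}]$ and $\FF_2[\beta^{\pm1}]$. Choose homogeneous bases $\{h_1^2x_k\}$ and $\{[h_1\phi_li]\}$. The $x_k$ and $\phi_l$ define a map $P\to K$, where $P$ is a sum of twists of $\one$ and $T$. Since $B(\one)=0$, \eqref{eqT} shows that this map is an isomorphism on $h_1^2\pi^1$ and on $B$. The group $h_1\pi^1$ has a natural filtration with quotients $h_1^2\pi^1$, $B$ and $h_1^2\pi^1$, so the map is an isomorphism on $h_1\pi^1$. By the five lemma, applied to the derived couple of \eqref{eqcouple}, it is an isomorphism on $H(U,d)$.

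Write $\overline U=U/v_0$. Neither $U(P)$ nor $U(K)$ has $v_0$-torsion, so $\overline U(P)\to\overline U(K)$ is also an isomorphism on $d$-homology. On $\overline U$, the operator $d$ is linear over the graded field $\FF_2[v_1^{\pm1}]$ and preserves the parity of stems. It vanishes on $\overline U(\one)$ and $\overline U(T)$, since these have rank at most one in each parity and $d^2=0$. Hence $\overline U(P)\to\overline U(K)$ is injective with acyclic cokernel.

Choose homogeneous $y_m\in U(K)$ such that the $y_m$ and $dy_m$ give a basis of that cokernel. By duality, $y_m$ is a map from a twist of $DC=\Sigma^{-2,0}C$ to $K$, and the image of this map on $U$ contains $y_m$ and $dy_m$. Adding these maps to $P\to K$ gives a map that is onto on $\overline U$. The ranks agree, so it is an isomorphism on $\overline U$. Both sides are free over $\Lambda$, so it is an isomorphism on $U$.
\end{proof}

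Since $h_1=0$ in $\CS_{01}$, the space $V(P)$ of a basic object has one basis element for each cell. Different cells of $P$ lie in different residue classes modulo $4$, so this basis is canonical.

\begin{defn}
A \emph{weighted} basic object is a basic object with an integer, the \emph{weight}, assigned to each cell and congruent to its stem modulo $4$. If $P$ is a sum of weighted basic objects, let $V^w(P)\subseteq V(P)$ be spanned by the cells of weight $w$, and let $W_nP=\bigoplus_{k\ge0}V^{n-4k}(P)$. A map between such sums is \emph{weight-preserving} if it carries $V^w$ into $V^w$ for all $w$.
\end{defn}

\begin{prop}\label{propres}
If $G(M)$ is free, there is a triangle $P_1\xrightarrow{f}P_0\xrightarrow{g}M$ in $\CS_1$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $P_1$ is a finite sum of weighted basic objects, and $P_0$ is a finite sum of weighted twists of $C$.
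\item The map $f$ is weight-preserving.
\item The sequence $0\to W_nP_1\to W_nP_0\to W_nM\to0$ is exact for every $n$.
\end{enumerate}
\end{prop}
\begin{proof}
Generators of $U(M)$ give a map $g\colon P_0\to M$, from a sum of twists of $C$, that is onto on $U$. Its fiber $P_1$ has $U(P_1)\subseteq U(P_0)$, so it is a sum of basic objects by Proposition~\ref{propbasic}. After inverting $h_0$, the map $\pi^1\to U$ in \eqref{eqcouple} is injective. Hence
\[ 0\to V(P_1)\to V(P_0)\to V(M)\to0 \]
is exact.

Choose $m$ such that $W_nM=0$ for $n<m+4$, and give the cells of $P_1$ weights in $\{m,\dots,m+3\}$. Define $W'_n\subseteq V_{n\bmod4}(P_0)$ to be zero for $n<m$ and to be the preimage of $W_nM$ for $n\ge m$. It suffices to decompose $P_0$ anew into weighted twists of $C$ so that $W_nP_0=W'_n$. Indeed, (iii) is then clear, and (ii) holds because $V^w(P_0)=W'_w$ is the image of $V^w(P_1)$ for $m\le w\le m+3$.

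The object $P_0$ is a $C$-module, and $L=\pi^1P_0$ is free over $\Lambda$. Let $L_r$ be its part in stems congruent to $r$ modulo $4$. This is free over the graded discrete valuation ring $\mathcal O=\FF_2[v_0,v_1^{\pm2}]$. A homogeneous $x\in L_r$ has an image $[x]\in V_r(P_0)$, with $[v_0x]=[v_1^2x]=[x]$, and a homogeneous basis of $L_r$ maps to a basis of $V_r(P_0)$. The homogeneous $x$ with $[x]\in W'_n$ span a submodule with torsion-free quotient. As $n$ varies, these submodules form a flag of direct summands of $L_r$.

Let $r$ be $0$ or $1$. Multiplication by $v_1$ identifies $L_r/v_0$ with $L_{r+2}/v_0$, so this vector space over $\FF_2[v_1^{\pm2}]$ carries two flags. Any two flags admit a common adapted basis, and we choose a homogeneous one, $\{\bar x_l\}$. Lift it to a homogeneous basis $\{x_l\}$ of $L_r$ adapted to the flag there. Likewise lift $\{v_1\bar x_l\}$ to an adapted homogeneous basis $\{x_l'\}$ of $L_{r+2}$. Then $x'_l=v_1x_l+v_0z_l$ for some $z_l\in L$. The formula
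\[ c\longmapsto cx_l+(dc)z_l \]
defines an $\mathcal O$-linear map $\Lambda\to L$ taking $1$ to $x_l$ and $v_1$ to $x'_l$. It is induced by a map from a twist of $C$ to $P_0$, since $d$ is induced by a map $C\to\Sigma^{2,0}C$ and $P_0$ is a $C$-module. The sum of these maps over $r$ and $l$ is an isomorphism on $\pi^1$, and so gives a new decomposition of $P_0$. As the weights of the $l$th summand, take the least $n$ with $[x_l]\in W'_n$ and the least $n$ with $[x'_l]\in W'_n$.
\end{proof}

\subsection{Synthetic Spectra Modulo Free Modules}\label{secsyn}
Let $H=H\FF_2$, and let $\nu$ be the functor from spectra to $H$-based synthetic spectra. We write $S^{n,s}=\nu(S^{n+s})[-s]$ for the bigraded spheres and use $\Sigma^{n,s}$ and $\pi_{n,s}$ accordingly. There is a canonical map $\tau\colon S^{0,-1}\to S^{0,0}$. Let $\CF$ be the homotopy category of the smallest stable subcategory containing $\nu X$ for all finite spectra $X$. We use the following facts from \cite[Section 4]{Pst} and \cite[Section 9 and Proposition A.13]{BHS}.

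\begin{enumerate}[label=(S\arabic*)]
\item The functor $\nu$ is symmetric monoidal and preserves filtered colimits. It preserves those cofiber sequences that are short exact in homology. Objects of $\CF$ are compact and dualizable, and $\pi_{**}\nu(H\wedge X)=H_*X[\tau]$ with $H_nX$ in bidegree $(n,0)$.
\item Inverting $\tau$ is a symmetric monoidal, colimit-preserving functor to spectra, and $\tau^{-1}\nu X=X$.
\item Modules over the cofiber of $\tau$ embed, symmetric monoidally, in the stable category of comodules over the dual Steenrod algebra, with $\nu X/\tau$ corresponding to $H_*X$. So for $K\in\CF$ we may regard $K/\tau$ as a bounded complex of finite $\CA$-modules, and $\pi_{n,s}(K/\tau)=\Ext_\CA^{s,n+s}(\FF_2,K/\tau)$.
\item If $X$ is bounded below and $2$-complete, then $\nu X$ is $\tau$-complete. If a map has Adams filtration $k$, its image under $\nu$ is divisible by $\tau^k$.
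\end{enumerate}

Reducing modulo $\tau$, restricting to $\CA(1)$ and passing to the stable category gives an exact symmetric monoidal functor
\[ \Phi\colon\CF\to\CS,\qquad \Phi(\nu X)=H_*X,\qquad \Phi(S^{n,s})=\Sigma^{n,s}\one. \]
Let $\CX$ be the Verdier quotient of $\CF$ by the kernel of $\Phi$. It is tensor triangulated, $\Phi$ is defined on it, and a map of $\CX$ is invertible if its image under $\Phi$ is. It will be enough to carry out our construction in $\CX$, by the following lemma.

\begin{lemma}\label{lemspectrum}
For every $K\in\CF$ there is a finite spectrum $X$ with $H_*X\cong\Phi K$ in $\CS$.
\end{lemma}
\begin{proof}
Recall that $H_*A_1$ is free of rank one \cite{DM}. Smashing with $A_1/S^0$ or its dual realizes the shifts $[\pm1]$ of $\CS$, so we may shift $K$ as we please. Let $\CH^s$ be the $s$th cohomology module of the complex $K/\tau$. We may assume that $\CH^s=0$ outside a range $-r\le s\le0$, and we use induction on $r$.

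Put $E_{n,s}=\pi_{n,s}(\nu H\otimes K)$. By (S1) these groups vanish for large $s$. By (S3) there is an exact sequence
\[ E_{n,s+1}\xrightarrow{\tau}E_{n,s}\to(\CH^s)_{n+s}\to E_{n-1,s+2}\xrightarrow{\tau}E_{n-1,s+1}. \]
It follows that $E_{*,s}=0$ for $s>0$ and that $E_{*,0}\cong\CH^0$. Any element of $E_{n,0}$ comes from $\pi_{n,0}(\nu H'\otimes K)$ for a finite skeleton $H'$ of $H$. It is therefore hit by the adjoint map $\nu(\Sigma^nDH')\to K$. So there is a finite spectrum $X'$ and a map $\nu X'\to K$ for which $H_*X'\to E_{*,0}$ is onto. Replacing $X'$ by $X'\wedge DA_1$, we may assume that $H_*X'$ is free over $\CA(1)$.

If $r>0$, the cone $K'$ of this map has $\Phi K'\cong\Phi K$, and the cohomology of $K'/\tau$ lies in the range $-r\le s\le-1$. The inductive hypothesis applies to it.

If $r=0$, the exact sequence shows that $\tau\colon E_{*,s+1}\to E_{*,s}$ is bijective for $s<0$. Thus $E_{*,0}\cong H_*X$ for the finite spectrum $X=\tau^{-1}K$. The $\CA$-linear maps $H_*X'\to\CH^0$ and $H_*X'\to H_*X$ are then surjections with the same kernel. Hence $H_*X\cong\CH^0\cong\Phi K$.
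\end{proof}

By (S1), $\nu(S/2)$ is the cone $S/\two$ of a map $\two\colon S^{0,1}\to S^{0,0}$ with $\Phi(\two)=h_0$. We write $Z/\two=Z\otimes S/\two$, and $\iota$ for the bottom cell of $S/\two$ or $\one/h_0$. Adams' self-map of $S/2$ has Adams filtration $4$ and is an isomorphism in $K$-theory \cite{AdamsJ,DM}. By (S4) it gives a map
\[ \alpha\colon\Sigma^{8,4}S/\two\to S/\two. \]
Its restriction to the bottom cell is nonzero in $ko_8(S/2)$, and $b\iota$ is the only nonzero class in stem $8$ of the $E_2$-page for this group. So $\Phi(\alpha)\iota=b\iota$. The two $Q_1$-homology classes of $\one/h_0$ are joined by $Sq^1$, so $\Phi(\alpha)$ is an isomorphism on $Q_1$-homology. Its source and target are $Q_0$-acyclic. Therefore $\alpha$ is invertible in $\CX$.

\subsection{An Injectivity Range}\label{secinj}
We do not compute the morphisms of $\CX$. We need only that certain of them are detected by $\Phi$.

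\begin{prop}\label{propinj}
Let $Z\in\CF$. Suppose $\Phi Z\cong C\otimes P$ in $\CS_1$, where the $Q_1$-homology of $P$ lies in degrees at least $e$. If $n-2s\le e$, then
\[ \Phi\colon\CX(S^{n,s},Z/\two)\to\pi_{n,s}(\Phi Z/h_0) \]
is injective.
\end{prop}
\begin{proof}
Let $N$ be the complex $(Z/\two)/\tau$. For a complex $N'$ and an algebra $A$, we abbreviate $\Ext_A^{s,n+s}(\FF_2,N')$ to $\Ext_A(N')_{n,s}$. Put $q=n-2s$.

\emph{Step 1. There is an $s_0$ such that $\Ext_\CA(N)_{n,s}\to\pi_{n,s}(\Phi Z/h_0)$ is injective whenever $q\le e$ and $s\ge s_0$.}

Let $R=H_*ko$, $\overline R=R/\FF_2$ and $I=\overline R[-1]$. The triangle $I\to\FF_2\to R$ and change of rings give exact sequences
\begin{equation}\label{eqbo}
\Ext_\CA(I^{\otimes(k+1)}\otimes N)\to\Ext_\CA(I^{\otimes k}\otimes N)\to\Ext_{\CA(1)}(I^{\otimes k}\otimes N).
\end{equation}
The module $\overline R$ begins in degree $4$. Its only classes below degree $8$ lie in degrees $4$, $6$ and $7$, and $Q_1$ joins the first to the last. So its $Q_1$-homology begins in degree $6$, and that of $I$ begins in degree $3$.

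Consider the left side of \eqref{eqbo}. Adams' vanishing theorem \cite[Theorem 2.1]{AdamsP} implies that a $Q_0$-acyclic comodule beginning in degree $m$ has no $\Ext_\CA$ in the bidegrees with $q<m-2$. The complex $N$ is built from finitely many shifts of $Q_0$-acyclic comodules. Each factor $\overline R$ raises the connectivity by $4$, and each shift $[-1]$ lowers $q$ by $3$. So there is a constant $c$ such that $\Ext_\CA(I^{\otimes k}\otimes N)$ vanishes for $q<k+c$. Fix $k_0\ge1$ with $k_0+c>e$.

Now consider the right side, with $k\ge1$. The $Q_1$-homology of $I^{\otimes k}\otimes\Phi Z$ lies in degrees at least $e+3$. By \eqref{eqmargolis}, multiplication by $h_1$ on $\pi_{**}(I^{\otimes k}\otimes\Phi Z/h_0)$ is onto in the bidegrees with $q\le e+2$. Dividing by $h_1$ raises $q$ by one. Hence a class with $q\le e$ is divisible by $h_1^3$, and is zero.

Choose $s_0$ so large that, for $s\ge s_0$ and $0\le k\le k_0$, the groups $\Ext_{\CA(1)}(I^{\otimes k}\otimes N)_{n,s}$ agree with the stable groups just considered. This is possible because the complexes are bounded. For $q\le e$ and $s\ge s_0$, descending induction from $k_0$ in \eqref{eqbo} gives $\Ext_\CA(I\otimes N)_{n,s}=0$. The case $k=0$ of \eqref{eqbo} completes the step.

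\emph{Step 2. In the same range, $\Phi$ is injective on $\pi_{n,s}(Z/\two)$.}

Since $b$ acts invertibly on $\Phi Z/h_0$, the homotopy of this object can be computed in $\CS_1$. By \eqref{eqmargolis} it vanishes for $q<e$. So Step 1 gives $\Ext_\CA(N)_{n,s'}=0$ for all $s'>s$. It follows that
\[ \tau\colon\pi_{n,s'+1}(Z/\two)\to\pi_{n,s'}(Z/\two) \]
is onto for all $s'>s$. The object $Z/\two$ is $\tau$-complete by (S4), so this tower of surjections has limit zero. Hence $\pi_{n,s+1}(Z/\two)=0$, and $\pi_{n,s}(Z/\two)$ injects into $\Ext_\CA(N)_{n,s}$. Now apply Step 1.

\emph{Step 3. Conclusion.}

Let $x\in\CX(S^{n,s},Z/\two)$ satisfy $\Phi x=0$, with $q\le e$. By duality, $x$ is a map $\Sigma^{n,s}D(S/\two)\to Z$ in $\CX$. Write it as a fraction whose denominator is a map $Z\to Z'$ of $\CF$ inverted by $\Phi$. The object $Z'$ also satisfies the hypothesis, so we may assume that $x$ lies in $\pi_{n,s}(Z/\two)$. The elements $\alpha^kx\in\pi_{n+8k,s+4k}(Z/\two)$ have the same value of $q$ and are killed by $\Phi$. By Step 2 they vanish for large $k$. Since $\alpha$ is invertible in $\CX$, we have $x=0$ there.
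\end{proof}

\subsection{Realizing Basic Objects and Their Maps}\label{secmodels}
In the localization $\CX[\two^{-1}]$ we have $S/\two=0$ and $S^{n,s}\cong S^{n,0}$. The functor $\Phi$ carries this category to $\CS_0$.

\begin{defn}
Let $P$ be a weighted basic object with weights $w_l$. A \emph{model} of $P$ is an object $Y\in\CX$, together with an isomorphism $\Phi Y\cong P$ in $\CS_1$, such that $Y\cong\bigoplus_lS^{w_l,0}$ in $\CX[\two^{-1}]$.
\end{defn}

For a model, $G(\Phi Y)$ is free on generators of degrees $w_l$. The weights are distinct modulo $4$, so the summand $S^{w_l,0}$ corresponds to the line $V^{w_l}(P)$. In particular $W_n\Phi Y=W_nP$.

\begin{lemma}\label{lemmodels}
Every weighted basic object has a model.
\end{lemma}
\begin{proof}
Let $Q=S^0\cup_2e^1\cup_\eta e^3$, and put $Y_0=S^{-1,-1}$ and $Y_1=\nu Q$. We claim that, for $\epsilon=0,1$, the object $Y_\epsilon$ is a model of $\Sigma^{-1,-1}\one$ of weight $4\epsilon-1$, and that there is a map $\lambda_\epsilon\colon S/\two\to Y_\epsilon$ with $\Phi(\lambda_\epsilon)\iota=h_1$ in $\CS_1$.

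For $\epsilon=0$, apply $\nu$ to the cofiber sequence $S^0\to S^0\cup_\eta e^2\cup_2e^3\to\Sigma^2S/2$, and let $\lambda_0$ be the appropriate twist of its boundary map.

For $\epsilon=1$, let $\lambda_1$ be the inclusion of the $1$-skeleton. Its cone is $S^{3,0}$, which gives the weight. There is an exact sequence
\[ 0\to\FF_2\to\Upsilon\to\Sigma^{2,0}H_*Q\to0, \]
where $\Upsilon$ is the suspension of $\Upsilon_1$ with classes in degrees $0,2,3,5$. Since $\Upsilon=0$ in $\CS_1$, the boundary map gives an isomorphism $H_*Q\cong\Sigma^{-1,-1}\one$ there. On the bottom class this map is $h_1$, because $Sq^2$ joins the two lowest classes of $\Upsilon$. This proves the claim.

For any integer $k=2m+\epsilon$, let $Y_k=\Sigma^{8m,4m}Y_\epsilon$, and let $\mu_k$ be the composite in $\CX$
\[ S^{0,0}\xrightarrow{\iota}S/\two\xrightarrow{\alpha^{-m}}\Sigma^{8m,4m}S/\two\xrightarrow{\lambda_\epsilon}Y_k. \]
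Multiplication by $b^m$ makes $Y_k$ a model of $\Sigma^{-1,-1}\one$ of weight $4k-1$, and then $\Phi\mu_k=h_1$. The twists of the $Y_k$ provide models of all weighted twists of $\one$.

The map $\mu_k$ factors through $S/\two$, so it vanishes in $\CX[\two^{-1}]$. Hence the fiber of $\mu_k$ is a model of $\Sigma^{-2,0}C$ with weights $4k-2$ and $0$. In the same way, the fiber of $\mu_0\otimes\mu_k$ is a model of $\Sigma^{-3,-1}T$ with weights $4k-3$ and $0$. Tensoring these with models of twists of $\one$ gives all the remaining cases.
\end{proof}

\begin{prop}\label{propmaps}
Let $Y$ be a model of a weighted basic object $P$, and let $Y'$ be a model of a weighted twist $P'$ of $C$. Every weight-preserving map $f\colon P\to P'$ in $\CS_1$ is the image under $\Phi$ of a map $Y\to Y'$ in $\CX$.
\end{prop}
\begin{proof}
Put $Z=DY\otimes Y'$. In $\CS_1$ we have $\Phi Z\cong C\otimes P^*$, where the basic object $P^*$ is a twist of $DP$. So $f$ is an element of bidegree $(0,0)$ in the free $\Lambda$-module $U(P^*)$.

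We may assume $f\ne0$. Write $f=h_0^kf_0$ with $f_0$ not divisible by $h_0$. Then $f_0\colon\Sigma^{0,-k}P\to P'$ is also weight-preserving, and $h_0$ is realized by $\two$. So after twisting $Y$ we may assume that $f$ is not divisible by $h_0$. Its image in $\pi_{0,0}(C\otimes P^*/h_0)$ is then nonzero, and \eqref{eqmargolis} shows that $P^*$ has $Q_1$-homology in degree $0$. As $P^*$ is basic, all of its $Q_1$-homology lies in degrees at least $-2$. By Proposition~\ref{propinj},
\begin{equation}\label{eqdetect}
\Phi\text{ is injective on }\CX(S^{0,s},Z/\two)\text{ for all }s\ge1.
\end{equation}

In $\CX[\two^{-1}]$, both $Y$ and $Y'$ are sums of spheres $S^{w,0}$ indexed by their weights. The nonzero entries of the matrix $V(f)$ join cells of equal weight. Replacing each of them by the identity of $S^{w,0}$ gives a map $Y\to Y'$ in $\CX[\two^{-1}]$ whose image in $\CS_{01}$ is $f$. Clearing denominators, we find $s\ge0$ and $y\in\CX(S^{0,s},Z)$ with $\Phi y=h_0^sf$ in $\CS_{01}$. The same equation holds in $\CS_1$, because $U(P^*)$ has no $h_0$-torsion.

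Suppose $s\ge1$. The image of $y$ in $\CX(S^{0,s},Z/\two)$ is killed by $\Phi$, since this can be checked in $\CS_1$, where $\Phi y$ is divisible by $h_0$. By \eqref{eqdetect} that image is zero. So $y=\two y'$ for some $y'\in\CX(S^{0,s-1},Z)$. Cancelling $h_0$ gives $\Phi y'=h_0^{s-1}f$ in $\CS_1$. After $s$ such steps we reach a map realizing $f$.
\end{proof}

\subsection{Completion of the Proof}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
It remains to show that (iv) implies (i). By Lemma~\ref{lemfree}, $G(M)$ is free. Let $P_1\xrightarrow{f}P_0\xrightarrow{g}M$ be the triangle of Proposition~\ref{propres}. Choose a model of each summand of $P_0$ and $P_1$ by Lemma~\ref{lemmodels}, and let $K_0$ and $K_1$ be the corresponding sums of models. Each matrix entry of $f$ is weight-preserving and has a twist of $C$ as its target. By Proposition~\ref{propmaps}, $f$ is realized by a map $K_1\to K_0$ in $\CX$. Let $K$ be its cone. Then there is an isomorphism $\phi\colon\Phi K\to M$ in $\CS_1$ whose composite with $\Phi K_0\to\Phi K$ is $g$.

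We now compare $\Phi K$ and $M$ in $\CS_0$. The map $G_n(\Phi K_1)\to G_n(\Phi K_0)$ is the injection $W_nP_1\to W_nP_0$, for every $n$. So $G_n(\Phi K)$ is its cokernel. By Proposition~\ref{propres}(iii), the composite
\[ G_n(\Phi K)\to V(\Phi K)\xrightarrow{V(\phi)}V(M) \]
is an isomorphism onto $W_nM\cong G_n(M)$. These maps form an isomorphism of $\FF_2[\kappa]$-modules $G(\Phi K)\cong G(M)$. Both modules are free, so it is induced by an isomorphism in $\CS_0$. That isomorphism agrees with $\phi$ in $\CS_{01}$, since $V$ is faithful there. Lemma~\ref{lemglue} now gives $\Phi K\cong M$ in $\CS$.

By Lemma~\ref{lemspectrum} and Spanier--Whitehead duality, $M$ is stably equivalent to the cohomology of a finite spectrum. The two modules are then isomorphic after finite free modules are added to each. Adding suspensions of $A_1$ to the spectrum gives (i).
\end{proof}

\section{Applications of the Realization Theorem}\label{secapp}

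In Section~\ref{seclift} we pass from finite modules to modules of finite type and solve the stable lifting problem. In Section~\ref{secko} we realize all such modules over $ko$. Degrees in this section are cohomological. We begin by recording what the theorem says about an arbitrary finite module.

\begin{cor}\label{corsplit}
Every finite $\CA(1)$-module $M$ is the direct sum of $\rho(M)$ suspensions of finite seagulls and a module that is stably the cohomology of a finite spectrum.
\end{cor}
\begin{proof}
Split off finite seagulls until none remain. Theorem~\ref{thmmain} applies to the complement, which has $\rho=0$, and each seagull has $\rho=1$.
\end{proof}

\subsection{Lifting Modules of Finite Type}\label{seclift}
Adamyk's classification theorem \cite{Adamyk} says that a bounded below, $Q_1$-acyclic module of finite type is the direct sum of a free module and suspensions of seagulls. It applies to $L_0M=\Upsilon_\infty\otimes M$ whenever $M$ is bounded below and of finite type.

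\begin{thm}\label{thmlift}
Let $M$ be a bounded below $\CA(1)$-module of finite type. Then $M\oplus F$ lifts to an $\CA$-module for some free module $F$ if and only if $L_0M$ is stably equivalent to a sum of suspensions of $\Upsilon_\infty$.
\end{thm}
\begin{proof}
We show that each condition holds if and only if $M$ is unobstructed.

By the classification theorem, the second condition says that $L_0M$ is unobstructed. The map $L_0M\to M$ is onto with $Q_0$-acyclic kernel. So cycles of $M$ lift to cycles, and $M$ is unobstructed if $L_0M$ is. Conversely, suppose $M$ is unobstructed, and let $\tilde y_0$ be a cycle of $L_0M$. Extend its image to a sequence $(y_j)$ in $M$. Suppose $y_0,\dots,y_{j-1}$ have been lifted compatibly, and choose any lift $\tilde y_j$. Then $Sq^1\tilde y_j+\theta\tilde y_{j-1}$ is a cycle in the kernel, so we can make it zero by changing $\tilde y_j$. Hence $L_0M$ is unobstructed.

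The first condition implies that $M$ is unobstructed, by Lemma~\ref{lemnec}. Conversely, suppose $M$ is unobstructed, and let $M(k)$ be its quotient by the classes of degree greater than $k$. A cycle of $M(k)$ in degree less than $k$ is a cycle of $M$, and a cycle in degree $k$ can be continued by zeros. So the finite module $M(k)$ is unobstructed. By Lemma~\ref{lemnec} and Theorem~\ref{thmmain}, there are free modules $F_k$ such that $M(k)\oplus F_k$ is an $\CA$-module.

Take the degreewise ultraproduct of these $\CA$-modules with respect to a nonprincipal ultrafilter on the positive integers. Since $M$ has finite type, the ultraproduct of the $M(k)$ is $M$. The ultraproduct of the $F_k$ is a filtered colimit of products of free modules. It is free, because over $\CA(1)$ the free, flat and injective modules coincide \cite{Margolis}.
\end{proof}

Adamyk shows that the $h_0$-localized Davis--Mahowald spectral sequence of $M$ has a nonzero differential exactly when a finite seagull occurs in $L_0M$ \cite[Section 3]{Adamyk}. Theorem~\ref{thmlift} therefore says that these differentials are a complete set of obstructions to lifting $M$ stably.

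\subsection{Realization by $ko$-Modules}\label{secko}
We now work $2$-locally. For a $ko$-module $Y$, let $H^*_{ko}Y$ be the graded group of $ko$-module maps $Y\to H$. It is a module over $H^*_{ko}H=\CA(1)$, and it is dual to $H_*^{ko}Y=\pi_*(H\wedge_{ko}Y)$. We have $H^*_{ko}(ko\wedge X)=H^*X$ and $H^*_{ko}H\ZZ=\Upsilon_1$. A bounded below $ko$-module of finite type has a cell structure with one cell for each basis element of its cohomology. In particular, $H$ and $H\ZZ$ are finite $ko$-modules. See \cite{Baker} for these facts.

\begin{thm}\label{thmko}
Every bounded below $\CA(1)$-module of finite type is isomorphic to $H^*_{ko}Y$ for a bounded below $ko$-module $Y$. If the module is finite, $Y$ can be chosen finite.
\end{thm}
\begin{proof}
Suppose first that $M\oplus F\cong H^*X$ as in Theorem~\ref{thmmain}. The inclusion of $F$ is induced by a map from $ko\wedge X$ to a finite sum of suspensions of $H$. The fiber of this map is a finite $ko$-module with cohomology $M$.

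Next we realize the finite seagulls, starting from $H\ZZ$. Let $Y$ be finite with $H^*_{ko}Y=\Upsilon_n$. The class $\theta y_{n-1}$ lies in the top dimension $4n+1$, so it lifts to an integral class $u$. Let $Y'$ be the fiber of $2u\colon Y\to\Sigma^{4n+1}H\ZZ$. There is an exact sequence
\[ 0\to\Upsilon_n\to H^*_{ko}Y'\to\Sigma^{4n}\Upsilon_1\to0. \]
On $Y'$ the class $u$ is killed by $2$, so it is an integral Bockstein. Hence $\theta y_{n-1}=Sq^1y_n$ for some $y_n\in H^{4n}_{ko}Y'$. This equation has no solution in $\Upsilon_n$, so $y_n$ maps to the generator of $\Sigma^{4n}\Upsilon_1$. Thus $H^*_{ko}Y'\cong\Upsilon_{n+1}$. By Corollary~\ref{corsplit}, the theorem now follows for all finite modules.

In general, choose finite $ko$-modules $Y(k)$ realizing the truncations $M(k)$. They are uniformly bounded below. Let $Y$ be their ultraproduct, that is, the colimit of the products $\prod_{k\in J}Y(k)$ as $J$ runs through a nonprincipal ultrafilter. Since $H$ is a finite $ko$-module, $H\wedge_{ko}-$ commutes with products as well as with colimits. So $H_*^{ko}Y$ is the degreewise ultraproduct of the duals of the $M(k)$, which is the dual of $M$. Therefore $H^*_{ko}Y\cong M$.
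\end{proof}

\end{document}
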